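\documentclass{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newcommand{\kk}{\mathbb{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\Borel}{Borel}
\DeclareMathOperator{\gens}{gens}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\usepackage{hyperref}

\begin{document}

\title{A short proof that two-Borel ideals have Koszul Rees algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
DiPasquale, Francisco, Mermin, Schweig, and Sosa proved that the toric ring and the Rees algebra of an equigenerated Borel ideal with two Borel generators are defined by quadratic Gr\"obner bases, and so are Koszul. We give a short proof that treats both rings at once. We write a product of generators as a single word; if the product has no quadratic reduction, its letters are forced one at a time. The same argument applies to the multi-Rees algebra of one such ideal and any number of principal Borel ideals.
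\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

A standard graded algebra $A$ over a field $\kk$ is \emph{Koszul} when the minimal free resolution of $\kk$ over $A$ is linear. A polynomial ring modulo an ideal with a Gr\"obner basis of quadrics is Koszul \cite[Theorem~6.7]{EH}. Apart from the division algorithm, this is the only outside result that our proof uses.

For Borel ideals generated in one degree, the number of Borel generators matters. With one generator, De Negri \cite{DN} found a quadratic Gr\"obner basis for the toric ideal using Sturmfels' sorting operation \cite{S}. With three, Conca and De Negri showed that there may be none.

\begin{example}[{\cite[Example~1.3]{BC}}]\label{e:three}
For $\Borel(a^3c^3,b^6,a^2b^2c^2)$, the relation $(a^3c^3)^2(b^6)=(a^2b^2c^2)^3$ does not follow from quadratic relations, so the Rees algebra is not Koszul.
\end{example}

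Conca asked about the remaining case, and DiPasquale, Francisco, Mermin, Schweig, and Sosa settled it \cite[Theorem~5.12 and Corollary~6.2]{DFMSS}. If $M$ and $N$ are monomials of equal degree, then the toric ideal of $\Borel(M,N)$ has a quadratic Gr\"obner basis in their \emph{fiber sink order}, and the toric ring and the Rees algebra are Koszul. They attach a directed graph to each multidegree and prove by induction that it has only one sink. Each step of the induction replaces $M$ and $N$ by extremal divisors of the multidegree, which takes a study of Borel and reverse Borel moves \cite[Lemmas~5.1 and~5.9]{DFMSS}. A theorem of Herzog, Hibi, and Vladoiu \cite{HHV} then carries the result from the toric ring to the Rees algebra.

We reprove all of this by working with letters instead of generators. A product of generators is spelled out as one word, bounded letter by letter by a \emph{ceiling} made of copies of $M$ and $N$. If no quadratic reduction applies, each letter is the largest remaining one that fits under the ceiling, so the ceiling and the multidegree determine the word. One count shows that the multidegree determines the ceiling. No graphs, extremal divisors, or induction are needed. The variables of the base ring are just extra letters at the front of the word, so the theorem of \cite{HHV} is not needed either.

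\begin{remark}\label{r:credit}
The monomial order and the binomials below come from \cite{DFMSS} (and from \cite{HHV} for those involving the base ring). The count in Proposition~\ref{p:ceiling} is adapted from \cite[Proposition~5.11]{DFMSS}. Greedy choices are made one generator at a time in \cite{DFMSS} and one ideal at a time in \cite{DJ}, and spelling products as words is familiar from sorting \cite{S,DN}. Lemma~\ref{l:greedy} is the folklore greedy rule for filling slots of given capacities. Our contribution is to see that this rule, applied to the whole product at once, replaces the rest of the argument.
\end{remark}

Sections~\ref{s:borel} and~\ref{s:rees} fix notation, and Section~\ref{s:words} introduces greedy words. The theorem is proved in Section~\ref{s:proof} and extended to multi-Rees algebras in Section~\ref{s:conclusion}.

\section{Notation and background for Borel ideals}\label{s:borel}

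Throughout, $\kk$ is any field and $R=\kk[x_1,\dots,x_n]$, with the lex order in which $x_1>\dots>x_n$. Examples use $a,b,c$ for $x_1,x_2,x_3$.

\begin{definition}
A \emph{Borel move} replaces a monomial $w$ divisible by $x_j$ with $x_iw/x_j$, where $i<j$. A monomial ideal closed under these moves is \emph{Borel}. We write $\Borel(M_1,\dots,M_\ell)$ for the smallest Borel ideal containing the monomials $M_1,\dots,M_\ell$. It is generated by the monomials obtained from some $M_i$ by a sequence of Borel moves.
\end{definition}

\begin{notation}
A \emph{word} is a finite sequence $z=z_1z_2\cdots$ of letters from $\{1,\dots,n\}$. It \emph{spells} the monomial $x_{z_1}x_{z_2}\cdots$. Products and powers of words denote concatenation. For words of equal length, $z\le h$ means that $z_r\le h_r$ for all $r$. We write $[w]$ for the weakly decreasing word that spells $w$; thus $[a^2c^3]=33311$.
\end{notation}

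The following description of a principal Borel ideal is standard; compare \cite{FMS}.

\begin{lemma}\label{l:borel}
For monomials $w$ and $M$ of equal degree, the following are equivalent:
\begin{enumerate}
\item $w\in\Borel(M)$;
\item $[w]\le[M]$;
\item $w$ is spelled by some word $z\le[M]$.
\end{enumerate}
\end{lemma}

\begin{proof}
A Borel move lowers one letter, which cannot increase the $r$th largest letter for any $r$. So (1) implies (2), and (2) clearly implies (3). Given (3), lowering the letters of $[M]$ to those of $z$ is a sequence of Borel moves from $M$ to $w$.
\end{proof}

\section{Notation and background for toric and Rees ideals}\label{s:rees}

Fix monomials $M$ and $N$ of degree $d\ge1$, and let $I=\Borel(M,N)$. We call $I$ a \emph{two-Borel ideal}, although we allow it to be principal. Its set $\gens(I)$ of minimal monomial generators is the disjoint union of
\[
G_M=\gens(\Borel(M))\qquad\text{and}\qquad G_N=\gens(\Borel(N))\smallsetminus G_M.
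\]

\begin{definition}
Let $S=\kk[Y_w:w\in\gens(I)]$ and $\cR=S[x_1,\dots,x_n]$, with all variables of degree one. Define $\rho:\cR\to R[t]$ by $\rho(x_i)=x_i$ and $\rho(Y_w)=wt$. The \emph{Rees ideal} is $\cR(I)=\ker\rho$, and the \emph{Rees algebra} is $\cR/\cR(I)\cong R[It]$. The \emph{toric ideal} is $T(I)=\cR(I)\cap S$, and the \emph{toric ring} is $S/T(I)\cong\kk[\gens(I)]$.
\end{definition}

The last isomorphism holds because all generators have degree $d$. For the same reason, the image of a monomial $Z\in\cR$ determines both the number of $Y$'s and the number of $x$'s in $Z$.

\begin{definition}\label{d:order}
List the variables of $\cR$ from largest to smallest as follows:
\begin{itemize}
\item the $Y_w$ with $w\in G_N$, in increasing lex order of $w$;
\item the $Y_w$ with $w\in G_M$, in decreasing lex order of $w$;
\item $x_1,\dots,x_n$.
\end{itemize}
Let $\prec$ be the resulting graded reverse lex order. Its restriction to $S$ is the \emph{fiber sink order}, as displayed in \cite[Example~5.4 and Remark~5.5]{DFMSS}.
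\end{definition}

\begin{definition}\label{d:binomials}
Let $\cG\subset\cR(I)$ be the set of nonzero binomials
\[
x_iY_v-x_jY_{v'}\qquad\text{and}\qquad Y_uY_v-Y_{u'}Y_{v'},
\]
where $i<j$, $u'=x_ju/x_i$, $v'=x_iv/x_j$, and the subscripts of the $Y$'s lie in $\gens(I)$.
\end{definition}

\section{Greedy words}\label{s:words}

\begin{definition}\label{d:greedy}
Let $z\le h$ be words. We say that $z$ is \emph{greedy under $h$} if there are no positions $r<s$ with $z_r<z_s\le h_r$.
\end{definition}

\begin{lemma}\label{l:greedy}
If $z$ and $z'$ are greedy under $h$ and spell the same monomial, then $z=z'$.
\end{lemma}

\begin{proof}
Otherwise let $r$ be the first position where they differ, say with $z_r<z'_r$. The letter $z'_r$ must occur in $z$ at some position $s>r$, and then $z_r<z_s=z'_r\le h_r$.
\end{proof}

\begin{definition}\label{d:word}
Write a monomial of $\cR$ as $Z=mY_{w_1}\cdots Y_{w_{p+q}}$, where $m\in R$ has degree $e$, the first $p$ of the $w$'s lie in $G_M$, the last $q$ lie in $G_N$, and each of these two groups is weakly increasing in the lex order. The \emph{word} and the \emph{ceiling} of $Z$ are
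\[
z=[m]\,[w_1]\cdots[w_{p+q}]\qquad\text{and}\qquad h=n^e\,[M]^p\,[N]^q.
\]
We call $[m],[w_1],\dots,[w_{p+q}]$ the \emph{blocks} of $z$. Lemma~\ref{l:borel} gives $z\le h$, and we say that $Z$ is \emph{greedy} if $z$ is greedy under $h$.
\end{definition}

Note that $z$ spells $\rho(Z)$ with the power of $t$ removed.

\begin{example}\label{e:words}
Let $M=a^2c^3$ and $N=b^4c$, as in \cite[Example~5.4]{DFMSS}. Here are two monomials with image $a^3b^9c^3t^3$.
\[
\begin{array}{r|c|c}
Z & Y_{ab^3c}^3 & Y_{a^2c^3}Y_{b^5}Y_{ab^4}\\[2pt] \hline
h & 32222\ \ 32222\ \ 32222 & 33311\ \ 32222\ \ 32222\\
z & 3222\mathbf{1}\ \ 3\mathbf{2}221\ \ 32221 & 33311\ \ 22222\ \ 22221
\end{array}
\]
The second is greedy. The first is not, because of the bold letters. Swapping those letters gives the relation $Y_{ab^3c}^2-Y_{b^4c}Y_{a^2b^2c}\in\cG$.
\end{example}

\section{Two-Borel ideals}\label{s:proof}

We first check that the swap in Example~\ref{e:words} is always a reduction.

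\begin{lemma}\label{l:swap}
A monomial $Z\in\cR$ that is not greedy is divisible by the leading term of an element of $\cG$.
\end{lemma}

\begin{proof}
Choose $r<s$ with $z_r<z_s\le h_r$, and put $i=z_r$ and $j=z_s$. Blocks are weakly decreasing, so $s$ lies in a later block than $r$. This block is $[v]$ for a factor $Y_v$ of $Z$. The Borel move $v'=x_iv/x_j$ lies in $\gens(I)$ and is lex-larger than $v$.

If $r$ lies in the block $[m]$, then $x_iY_v-x_jY_{v'}\in\cG$, and $x_j\prec x_i\prec Y_v$.

Otherwise $r$ lies in the block $[u]$ of another factor $Y_u$. Raising $z_r$ to $j$ keeps this block under its ceiling. By Lemma~\ref{l:borel}, the lex-smaller monomial $u'=x_ju/x_i$ therefore lies in $\gens(I)$, and it lies in $G_M$ if $u$ does. By Definitions~\ref{d:order} and~\ref{d:word},
\[
Y_{u'}\prec Y_u\preceq Y_v\ \text{ if }u\in G_M,
\qquad
Y_{v'}\prec Y_v\preceq Y_u\ \text{ if }u\in G_N,
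\]
and so $Y_uY_v-Y_{u'}Y_{v'}$ is nonzero and belongs to $\cG$.

In every case the second term of the binomial has a variable smaller than both variables of the first term. Hence the first term, which divides $Z$, is the leading term in the reverse lex order.
\end{proof}

Next we show that a greedy monomial uses as few factors from $G_N$ as possible.

\begin{proposition}\label{p:ceiling}
Let $Z$ and $Z'$ be monomials with $\rho(Z)=\rho(Z')$, having $q$ and $q'$ factors from $G_N$ respectively. If $Z$ is greedy, then $q\le q'$.
\end{proposition}

\begin{proof}
Use the notation of Definition~\ref{d:word}, with primes for $Z'$, so that $e=e'$ and $p+q=p'+q'$. Suppose $q>q'$. Then the last block of $z$ is $[w]$ with $w\in G_N$, so $[w]_r>[M]_r$ for some $r$. Put $j=[w]_r$. Call a letter \emph{high} if it is at least $j$, and let $\sigma$ count the high letters in a word. The words $[M]$ and $[w]$ are weakly decreasing and $[w]\le[N]$, so
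\[
\sigma[M]<r\le\sigma[w]\le\sigma[N].
\]
Since $z$ is greedy and $j$ occurs in its last block, every position in an earlier block that has a high ceiling holds a high letter. Therefore
\begin{align*}
\sigma(z)&\ge e+p\,\sigma[M]+(q-1)\,\sigma[N]+\sigma[w]\\
&>e+(p+1)\,\sigma[M]+(q-1)\,\sigma[N]\\
&\ge e+p'\,\sigma[M]+q'\,\sigma[N]=\sigma(h')\ge\sigma(z').
\end{align*}
This is impossible, because $z$ and $z'$ spell the same monomial.
\end{proof}

\begin{theorem}\label{t:main}
Let $I=\Borel(M,N)$, where $M$ and $N$ have the same degree. Then $\cG$ is a quadratic Gr\"obner basis of $\cR(I)$ with respect to $\prec$, and $\cG\cap S$ is a quadratic Gr\"obner basis of $T(I)$ in the fiber sink order. In particular, the Rees algebra and the toric ring of $I$ are Koszul.
\end{theorem}

\begin{proof}
Two greedy monomials with the same image have the same ceiling, by Proposition~\ref{p:ceiling} applied in both directions. By Lemma~\ref{l:greedy} they have the same word, hence the same blocks, so they are equal. Thus the images of the greedy monomials are linearly independent.

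Divide any $f\in\cR(I)$ by $\cG$. The remainder lies in $\ker\rho$, and by Lemma~\ref{l:swap} it is a linear combination of greedy monomials. So it is zero, and $\cG$ is a Gr\"obner basis of $\cR(I)$.

If $0\ne f\in T(I)$, then the leading term of some element of $\cG$ divides that of $f$. This leading term involves no $x_i$, so the element lies in $\cG\cap S$.
\end{proof}

\section{Concluding remarks}\label{s:conclusion}

Only Proposition~\ref{p:ceiling} depends on having two Borel generators. In Example~\ref{e:three}, each side of the cubic relation is a product of Borel generators, so its word equals its ceiling and is greedy; but the two ceilings differ.

The variables $x_i$ entered the proof as the generators of $\Borel(x_n)$, and other principal Borel ideals can enter in the same way.

\begin{corollary}\label{c:multi}
Let $I$ be a two-Borel ideal, and let $I_k=\Borel(P_k)$ for nonconstant monomials $P_1,\dots,P_\ell$. Then the multi-Rees algebra $R[I_1t_1,\dots,I_\ell t_\ell,It]$ is defined by a quadratic Gr\"obner basis, and so is Koszul.
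\end{corollary}

\begin{proof}
Adjoin variables $Y_{k,w}\mapsto wt_k$ for $w\in\gens(I_k)$. In Definition~\ref{d:order}, list them just before $x_1$, taking the groups in the order $I_\ell,\dots,I_1$ and each group in decreasing lex order. In Definition~\ref{d:word}, insert their blocks just after $[m]$, taking the groups in the order $I_1,\dots,I_\ell$ and each group in weakly increasing lex order. A block from $I_k$ has ceiling $[P_k]$. Enlarge $\cG$ by letting $u$ and $v$ be generators of any of the ideals, with $u'$ and $v'$ generators of the same respective ideals.

Lemma~\ref{l:swap} holds as before, with a block $[u]$ from $I_k$ treated like one from $G_M$. The image of a monomial determines the part of its ceiling that precedes $[M]^p[N]^q$. So the proof of Proposition~\ref{p:ceiling} holds with $e$ replaced by the number of high letters in that part. The proof of Theorem~\ref{t:main} now applies unchanged.
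\end{proof}

Question~6.4 of \cite{DFMSS} asks, among other things, whether every collection of principal and two-Borel ideals has a Koszul multi-Rees algebra. DiPasquale and Jabbar Nezhad \cite{DJ} proved this when all the ideals are principal, and Corollary~\ref{c:multi} allows one exception. Kara, Lin, and Sosa Castillo \cite{KLS} showed that the answer is no in general, but yes for a pair of two-Borel ideals generated by quadrics. Their results suggest the following.

\begin{question}
Can greedy words be adapted to a pair of two-Borel ideals generated in degrees at most three?
\end{question}

\end{document}
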